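\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cO}{\mathcal O}
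\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}\newcommand{\fC}{\mathfrak C}
\newcommand{\rH}{\mathrm H}\newcommand{\red}{\mathrm{red}}
\newcommand{\one}{\mathbf 1}

\title[Prescribed curve singularities on K-moduli]{K-moduli of Fano varieties can have\\ prescribed curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an isolated singularity with smooth normalisation that can be parametrised over a cyclotomic field. We prove that, up to a smooth factor, it occurs on the reduction of the K-moduli stack and of the K-moduli space, at a K-stable Fano variety. This covers all monomial curves and every topological type of plane curve singularity. The curves $x^a=y^b$ occur without passing to the reduction.
\end{abstract}

\maketitle

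\section{Introduction}

All varieties are complex. By a Fano variety we mean a normal projective variety with klt singularities and ample anticanonical divisor.

K-semistable Fano varieties of dimension $n$ and volume $v$, with their qG-families, form an algebraic stack $\mathcal M^{\mathrm{Kss}}_{n,v}$. This stack has a projective good moduli space $M^{\mathrm{Kps}}_{n,v}$, and its K-stable locus is open, separated and Deligne--Mumford; see \cite{Xu}. The stack is smooth at smooth Fano varieties, at del Pezzo surfaces \cite{HP} and at terminal $3$-folds \cite{Sano}.

The first singular points were found by Kaloghiros and Petracci \cite{KP}, at toric varieties. Petracci \cite{Pet} showed that the number of local branches is unbounded. Petracci and Villa \cite{PV} then constructed a K-stable $3$-fold whose qG-deformations have hull $\CC\pow{w_1,\dots,w_9}/(w_1^2,w_2^2)$. These examples exhibit nilpotents or several branches. We know of no example in the literature in which a single reduced branch fails to be normal.

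The general problem is to decide which singularities occur. For surfaces of general type, Vakil's Murphy's law \cite{Vakil} says that every singularity defined over $\ZZ$ does, up to a smooth factor. The corresponding question for K-moduli is raised in \cite[\S1.2]{Pet}. We prove a form of Murphy's law for curve singularities and, more generally, for isolated singularities with smooth normalisation.

Let $\Delta$ be a simplicial complex with vertices $1,\dots,d$. Let $\bA_\Delta\subseteq\bA^d$ be the union of coordinate subspaces defined by $\prod_{a\in\tau}t_a=0$ for the non-faces $\tau$ of $\Delta$. Denote by $\CC\pow\Delta$ its completed local ring at the origin and by $\fn$ the maximal ideal. We call a $\CC$-subalgebra $R\subseteq\CC\pow\Delta$ \emph{cyclotomic} if it contains a power $\fn^c$ and $R/\fn^c$ is spanned by polynomials with coefficients in a cyclotomic field.

\begin{theorem}\label{thm:main}
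Let $R\subseteq\CC\pow\Delta$ be a cyclotomic subalgebra. There exists a K-stable Fano variety $X$ such that the hull $\cA$ of its qG-deformation functor satisfies
\[
\cA_\red\simeq R\pow{w_1,\dots,w_k}
\]
for some $k$, and such that $\Aut(X)$ acts trivially on $\cA$.
\end{theorem}

The completed local ring of a reduced isolated singularity with smooth normalisation has finite codimension in $\CC\pow\Delta$, where $\Delta$ is a disjoint union of simplices, one for each branch. It is cyclotomic if the branches are parametrised by power series with coefficients in a cyclotomic field, for instance in $\QQ$. For some curves we also control the scheme structure.

\begin{theorem}\label{thm:cusp}
For all integers $a,b\geq2$ there exists a K-stable Fano variety $X$ whose qG-deformation functor has hull
\[
\CC\pow{x,y,w_1,\dots,w_k}/(x^a-y^b)
\]
for some $k$, with trivial action of $\Aut(X)$.
\end{theorem}

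\begin{cor}\label{cor:main}
Up to a smooth factor, the following singularities occur at K-stable points of the reductions of $\mathcal M^{\mathrm{Kss}}_{n,v}$ and $M^{\mathrm{Kps}}_{n,v}$, for suitable $n$ and $v$:
\begin{enumerate}[label=(\roman*)]
\item every isolated singularity with smooth normalisation that is parametrised over a cyclotomic field;
\item in particular, every monomial curve, and a reduced plane curve singularity of every topological type.
\end{enumerate}
Moreover, the stack and the space can fail to be seminormal in codimension one at points where they are reduced and unibranch.
\end{cor}

\begin{remark}
These results fall short of Murphy's law in Vakil's sense. Theorem~\ref{thm:main} says nothing about the nilradical of $\cA$, and it requires cyclotomic coefficients. Our construction cannot produce a singular normalisation (Remark~\ref{rem:smooth}). Note also that the dimension of $X$ depends on $R$ and is very large.
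\end{remark}

\subsection*{Idea of the proof of Theorem~\ref{thm:main}}
Let a finite group $\Gamma$ act on a toric Fano variety $Y$. Tuples of effective divisors on $Y$ that are permuted by $\Gamma$ and satisfy given additive relations form a projective scheme $Z$. We first show that the germ of $Z$ at a tuple of toric divisors is, up to a smooth factor, the deformation space of a K-stable Fano variety (Theorem~\ref{thm:realise}). The divisors become the structure constants of the anticanonical ring of a larger toric Fano variety, and a finite quotient discards all its other deformations.

It remains to find $R$ on such a scheme $Z$. We use Laurent polynomials $f_t$ that depend linearly on $t\in\bA^d$, with $f_0=1$. The tuple does not contain the divisor of $f_t$. It contains divisors of products $\prod_\gamma(\gamma f_t)^{\lambda_\gamma}$, so the functions on $Z$ are generated by the coefficients of $\sum_\gamma\lambda_\gamma\,\gamma\log f_t$. For $d=1$ we take $f_t=1+t\sum_{j\in\ZZ/n}x_{j+1}/x_j$. In $\log f_t$ the monomial $x_j/x_0$ first appears with the power $t^j$, and permutations of the variables carry these monomials to one another. Suitable exponents $\lambda_\gamma$ therefore produce any prescribed polynomial in $t$ as a coefficient, while all other coefficients vanish to high order.

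\begin{remark}
The link between toric deformations, Minkowski summands and multiplicative relations among polynomials is due to Altmann \cite{Alt}. It was developed in \cite{Mav,IV,Dev,ACF,Fil}. Proposition~\ref{prop:V} is a version of it over a base of any dimension, and the ring in \S\ref{sec:V} is of the type studied in \cite{AH}. Passing to a finite quotient of a toric Fano variety in order to obtain K-stability was suggested in \cite[Remark~1.5]{PV}. Making an action free in low codimension by means of an auxiliary factor is a classical device.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:prel} lists the known results that we use. In \S\ref{sec:Z} we define the scheme $Z$. In \S\ref{sec:V} we identify its germ with an equivariant deformation space of a toric Fano variety, and in \S\ref{sec:X} we pass to a K-stable quotient. In \S\ref{sec:R} we construct $Z$ for a given ring $R$. The results above are deduced in \S\ref{sec:final}. The appendix constructs the polytopes needed in \S\ref{sec:V}.

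\subsection*{Notation and conventions}
The $q$-torsion subgroup of a torus $T$ is $T[q]$. Divisors are Weil divisors. The letter $A$ always denotes an artinian local $\CC$-algebra with residue field $\CC$ and maximal ideal $\fm_A$. In an equivariant deformation the group acts trivially on the base. Reductive groups may be disconnected.

\section{Preliminaries}\label{sec:prel}

\subsection{qG-deformations}
The qG-deformations of a Fano variety $V$ are the deformations of its index $1$ cover stack. We denote their tangent space by $\TT^1_V$.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D:equiv} If a reductive group $H$ acts on $V$, the base of the miniversal qG-deformation can be chosen to be an $H$-invariant formal subscheme of the representation $\TT^1_V$. Its $H$-fixed subscheme is the base of the miniversal $H$-equivariant qG-deformation \cite{Rim,AHR}.
\item\label{D:ring} Isomorphism classes of qG-deformations of $V$ correspond to those of graded flat deformations of $\cR=\bigoplus_k\rH^0(V,-kK_V)$, and the same holds equivariantly. Indeed, the index $1$ cover stack is $[(\Spec\cR\smallsetminus0)/\mathbb G_m]$, and $\rH^1(V,-kK_V)=0$ for $k\geq0$ by Kawamata--Viehweg vanishing.
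\item\label{D:quot} If a finite group $G$ acts on $V$ freely outside a closed subset of codimension $\geq3$, the qG-deformations of $V/G$ are the $G$-equivariant qG-deformations of $V$. Indeed, both index $1$ cover stacks are Cohen--Macaulay, so removing a subset of codimension $\geq3$ does not change their deformations \cite{Sch,Art}, and \'etale covers deform uniquely.
\item\label{D:prod} If $W$ is a smooth Fano variety, the product of the miniversal qG-deformations of $V$ and $W$ is the miniversal qG-deformation of $V\times W$ \cite[Proposition~4.1]{KP}.
\end{enumerate}

\subsection{Toric varieties}
We follow \cite{CLS}. A toric Fano variety $Y$, with torus $T_Y$ and character lattice $M$, is given by a Fano polytope $P_Y$ in the dual lattice $N$. This is a polytope with primitive vertices and with the origin in its interior. Each vertex $\nu$ gives a toric prime divisor $D_\nu$, and $-K_Y=\sum D_\nu$. For a toric divisor $F=\sum k_\nu D_\nu$, the space $\rH^0(Y,F)\subset\CC[M]$ is spanned by the monomials $x^m$ with $\langle m,\nu\rangle\geq-k_\nu$ for all $\nu$.

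\subsection{K-stability}\label{sec:K}
A toric Fano variety is K-polystable if the barycentre of its polar polytope is the origin \cite{Ber}. K-polystability is preserved by products \cite[Theorem~1.1]{Zhuang} and by quotients by finite groups acting freely in codimension one \cite[Theorem~1.2]{LZ}. K-stability is equivalent to K-polystability together with finiteness of the automorphism group, and it is an open condition \cite{Xu}. Fermat cubics of dimension $\geq2$ are K-stable, since they are K\"ahler--Einstein \cite{AGP} and have finite automorphism groups.

\section{A scheme of divisors}\label{sec:Z}

\begin{definition}
A \emph{datum} $(Y,\Gamma,S,F)$ consists of:
\begin{itemize}
\item a toric Fano variety $Y$ of positive dimension;
\item a finite subgroup $\Gamma\subset T_Y\rtimes\Aut(P_Y)$ fixing no non-zero vector of $M$;
\item a non-zero normal affine monoid $S$ with an action of $\Gamma$;
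\item an equivariant homomorphism $\delta\mapsto F_\delta$ from $S$ to the monoid of effective toric divisors on $Y$, with $F_\delta\neq0$ for $\delta\neq0$.
\end{itemize}
\end{definition}

The last condition implies that $S$ has no non-zero invertible elements. Let $E$ be its Hilbert basis and let $\Lambda$ be the group it generates. Define
\[
Z\subseteq\prod_{e\in E}|F_e|
\]
to be the closed subscheme of tuples $(C_e)$ such that $\gamma C_e=C_{\gamma e}$ for all $\gamma\in\Gamma$, and $\sum k_eC_e=\sum k'_eC_e$ whenever $\sum k_ee=\sum k'_ee$ in $S$. Its closed points are the equivariant homomorphisms $\varphi$ from $S$ to the effective divisors on $Y$ with $\varphi(\delta)\sim F_\delta$. Let $o\in Z$ be the point given by $F$.

Let $U(A)$ be the group of those $g\in1+\fm_A[M]$ for which the Laurent polynomial $\log g$ has no constant term. It is a $\QQ$-vector space with an action of $\Gamma$, and
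\[
1+\fm_A[M]=(1+\fm_A)\times U(A).
\]
Choosing equations in $U(A)$, we see that $\widehat{\cO}_{Z,o}$ prorepresents the functor
\begin{equation}\label{eq:Zhat}
\widehat Z(A)=\bigl\{g\in\Hom(\Lambda,U(A))^\Gamma \bigm| g(e)\in\rH^0(Y,F_e)\otimes A\text{ for all }e\in E\bigr\}.
\end{equation}
For such $g$ we have $g(\delta)\in\rH^0(Y,F_\delta)\otimes A$ for every $\delta\in S$.

\begin{lemma}\label{lem:scale}
Every datum can be replaced by one with the same functor $\widehat Z$ and with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each $F_\delta$ is twice a divisor that is Cartier on a fixed open subset $Y^\circ$ whose complement has codimension $\geq3$.
\item All $\Gamma$-equivariant qG-deformations of $Y$ are trivial.
\item The centraliser of $\Gamma$ in $\Aut(Y)$ is contained in $\Gamma$ and acts trivially on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_q$ be the preimage of $\Gamma$ under the endomorphism $(z,\sigma)\mapsto(z^q,\sigma)$ of $T_Y\rtimes\Aut(P_Y)$, and let it act on $S$ through $\Gamma$. Consider the datum $(Y,\Gamma_q,S,qF)$. The subgroup $T_Y[q]$ acts trivially on $S$, so for this datum each $g(e)$ involves only monomials $x^{qm}$. The substitution $x^m\mapsto x^{qm}$ therefore identifies the two functors \eqref{eq:Zhat}.

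Take $q$ sufficiently divisible. Then (a) holds because toric varieties are simplicial in codimension $2$.

A $T_Y$-equivariant graded deformation of the anticanonical ring of $Y$ is equivariantly trivial on the open torus. Hence it is spanned by the original monomials and is trivial. By \ref{D:ring}, the finite-dimensional space $\TT^1_Y$ has no $T_Y$-invariants. It then has no $T_Y[q]$-invariants, and (b) follows from \ref{D:equiv}.

The centralisers of the groups $T_Y[k!]$ in the algebraic group $\Aut(Y)$ form a descending chain. It stabilises at the centraliser of $T_Y$, which is $T_Y$. So the centraliser of $\Gamma_q$ is the subgroup of $T_Y$ fixed by the image of $\Gamma$ in $\Aut(P_Y)$. This subgroup is finite and independent of $q$, so it lies in $T_Y[q]$. This gives (c).
\end{proof}

\section{A toric Fano variety}\label{sec:V}

Fix a datum as in Lemma~\ref{lem:scale}. Apply Proposition~\ref{prop:polytopes} to $S$ and to the image of $\Gamma$ in $\Aut(S)$. We obtain a lattice $L$, identified with its dual, centrally symmetric polytopes $Q(a)\subset L_\RR$, and maps $h\colon L\to\frac12\Lambda$ and $\delta\colon L\times L\to S$.

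For each vertex $\nu$ of $P_Y$ let $a_\nu\colon S\to2\NN$ be the multiplicity of $F$ along $D_\nu$. Let $P\subset N_\RR\oplus L_\RR$ be the convex hull of the lattice polytopes $\{\nu\}\times Q(a_\nu)$. Its vertices are primitive because the $\nu$ are. A linear form $(m,u)$ that is non-negative on $P$ satisfies $\langle m,\nu\rangle\geq a_\nu(h(u))\geq0$ for all $\nu$. This forces $m=0$. It then forces $u=0$, because $\sum_\nu a_\nu$ is positive on $E$. Thus $P$ is a Fano polytope.

Let $V$ be the associated toric Fano variety. Its anticanonical ring is
\[
\cR=\bigoplus_{u\in L}\cR_u\,\chi^u,\qquad
\cR_u=\bigoplus_{k\geq0}\rH^0\bigl(Y,-kK_Y-F_{h(u)}\bigr),
\]
where $F$ is extended linearly to $\frac12\Lambda$. In particular $\cR_0$ is the anticanonical ring of $Y$, and each $\cR_u$ is a graded reflexive $\cR_0$-module of rank one.

Let $T$ be the torus with character lattice $L$. Let $\Gamma$ act diagonally on $T_Y\times T$, and let $-1$ act by inversion on $T$. These actions preserve $P$, so the reductive group
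\[
H=T\rtimes(\Gamma\times\{\pm1\})
\]
acts faithfully on $V$ and on $\cR$.

\begin{proposition}\label{prop:V}
The variety $V$ is K-polystable, and its functor of $H$-equivariant qG-deformations is isomorphic to $\widehat Z$.
\end{proposition}

\begin{proof}
The barycentre of the polar of $P$ is fixed by $\Gamma\times\{\pm1\}$, so it is the origin and $V$ is K-polystable. By \ref{D:ring} we have to classify the $H$-equivariant graded deformations of $\cR$.

\emph{Construction.} Extend $g\in\widehat Z(A)$ to $\Lambda_\QQ$, and put
\[
\cR(g)=\bigoplus_{u\in L}(\cR_u\otimes A)\,g(h(u))\,\chi^u\subset A[\ZZ\oplus M\oplus L].
\]
This is a subring, because
\[
g(h(u))\,g(h(u'))=g(\delta(u,u'))\,g(h(u+u'))
\]
and $g(\delta(u,u'))$ is a section of $F_{\delta(u,u')}$. It is free over $A$, reduces to $\cR$ and is $H$-stable. We show that $g\mapsto\cR(g)$ is a bijection onto the set of isomorphism classes.

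\emph{Surjectivity.} Let $\cR'=\bigoplus_u\cR'_u$ be an equivariant graded deformation over $A$. By Lemma~\ref{lem:scale}(b) we may identify $\cR'_0$ with $\cR_0\otimes A$, compatibly with $\Gamma$.

The module $\cR_u$ is reflexive, and it is invertible on the part of the punctured cone that lies over $Y^\circ$. Hence the degree zero part of $\Ext^1_{\cR_0}(\cR_u,\cR_u)$ injects into $\rH^1(Y^\circ,\cO)$. This group equals $\rH^1(Y,\cO)=0$, since $Y$ is Cohen--Macaulay. So there are isomorphisms of graded modules $\cR'_u\simeq\cR_u\otimes A$ lifting the identity. They are unique up to scalars in $1+\fm_A$.

The multiplication $\cR'_u\times\cR'_{u'}\to\cR'_{u+u'}$ is now the original one times an element
\[
c(u,u')\in\rH^0(Y,F_{\delta(u,u')})\otimes A,\qquad c(u,u')\equiv1\bmod\fm_A .
\]
Commutativity and associativity say that $c$ is a symmetric $2$-cocycle on $L$ with values in $1+\fm_A[M]$. Since $L$ is free, $c(u,u')=b(u)b(u')/b(u+u')$ for some map $b$. After rescaling our isomorphisms we may assume that $b$ and $c$ take values in $U(A)$.

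If $\delta(u,u')=0$, then $c(u,u')$ is a scalar lying in $U(A)$, so it is $1$. Proposition~\ref{prop:polytopes}(iii) now gives a homomorphism $g\colon\Lambda\to U(A)$ with $c=g\circ\delta$. Every $e\in E$ is a value of $\delta$, so $g(e)$ is a section of $F_e$. An element $\gamma\in\Gamma$ maps $\cR_u\otimes A$ to $\cR_{\gamma u}\otimes A$ by the original action times a scalar. Hence $\gamma\,c(u,u')=c(\gamma u,\gamma u')$, and $g$ is equivariant. Thus $g\in\widehat Z(A)$.

Multiplication by $g(h(u))$ on the summand of weight $u$ gives an $L$-graded isomorphism of deformations $\cR'\to\cR(g)$ that is the identity on $\cR_0\otimes A$. Such isomorphisms form a torsor under the $\QQ$-vector space $\Hom(L,1+\fm_A)$. The finite group $\Gamma\times\{\pm1\}$ acts affinely on this torsor, so it has a fixed point. This is an $H$-equivariant isomorphism.

\emph{Injectivity.} An equivariant isomorphism of deformations $\cR(g)\simeq\cR(g')$ induces a $\Gamma$-equivariant infinitesimal automorphism of $Y$. This is trivial by Lemma~\ref{lem:scale}(c). After rescaling the degree, the isomorphism is the identity on $\cR_0\otimes A$, so it acts by a scalar on each $\cR_u\otimes A$. Then $g\circ\delta$ and $g'\circ\delta$ agree up to scalars, whence $g=g'$.
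\end{proof}

\section{A K-stable Fano variety}\label{sec:X}

This section proves the following result.

\begin{theorem}\label{thm:realise}
For every datum there exists a K-stable Fano variety $X$ whose qG-deformation functor has hull $\widehat\cO_{Z,o}\pow{w_1,\dots,w_k}$ for some $k$, with trivial action of $\Aut(X)$.
\end{theorem}

We first construct the auxiliary factor.

\begin{lemma}\label{lem:W}
Let $G$ be a finite group of order $\geq3$. There is a smooth K-stable cubic hypersurface $W$ with $\Aut(W)=G$, on which $G$ acts freely outside a closed subset of codimension $\geq3$.
\end{lemma}

\begin{proof}
Let $W_0$ be the Fermat cubic with coordinates indexed by $\Theta=G\times\{1,2,3\}$, and let $G$ permute them by left translation. The group $\Aut(W_0)$ is generated by the permutations of $\Theta$ and the diagonal matrices of cube roots of unity \cite{Kon}. The miniversal family $W_\varepsilon$ is obtained by adding to the equation a combination $\varepsilon$ of squarefree cubic monomials. For small $\varepsilon$ the cubic $W_\varepsilon$ is smooth and K-stable. Its automorphism group is the stabiliser of $\varepsilon$ in $\Aut(W_0)$, because the K-stable locus is a separated Deligne--Mumford stack.

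Take $W=W_\varepsilon$ for a small general $G$-invariant $\varepsilon$. An element of the stabiliser then fixes every $G$-invariant combination. So its underlying permutation $\sigma$ preserves each $G$-orbit of $3$-element subsets of $\Theta$. The subsets of $G\times\{i\}$ show that $\sigma$ preserves $G\times\{i\}$. For any $g_1,g_2,g_3$ there is therefore $g\in G$ with $\sigma(g_i,i)=(gg_i,i)$ for $i=1,2,3$. This $g$ is determined by each $g_i$ separately, so it is constant, and $\sigma\in G$. A diagonal matrix fixing all squarefree cubic monomials is scalar. Hence $\Aut(W)=G$.

The eigenspaces of a non-trivial element of $G$ have dimension at most $|\Theta|/2$. Its fixed locus in $W$ thus has codimension at least $|\Theta|/2-1\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realise}]
We may assume that the datum is as in Lemma~\ref{lem:scale}. Let $V$ and $H$ be as in \S\ref{sec:V}. Choose an even integer $p$, so divisible that $T[p]$ and $T$ have the same invariants in $\TT^1_V$ and the same centraliser in $\Aut(V)$. Put
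\[
G=T[p]\rtimes(\Gamma\times\{\pm1\})\subset H,\qquad X=(V\times W)/G,
\]
where $W$ is given by Lemma~\ref{lem:W} and $G$ acts diagonally. By \S\ref{sec:K}, $X$ is a K-polystable Fano variety.

By \ref{D:equiv}, \ref{D:quot} and \ref{D:prod}, the base of its miniversal qG-deformation is the product of the $G$-fixed subschemes of the bases of $V$ and $W$. The second factor is smooth. The first equals the $H$-fixed subscheme by the choice of $p$, so it is $\widehat Z$ by Proposition~\ref{prop:V}. This gives the required hull.

We claim that every automorphism of $X$ is induced by $(c,\mathrm{id}_W)$ with $c$ in the centre of $G$. This completes the proof: $\Aut(X)$ is then finite, so $X$ is K-stable, and $c$ acts trivially on the $G$-fixed subscheme.

Let $\widetilde V\to V$ be the toric cover given by the sublattice that the vertices of $P$ generate. It is \'etale in codimension one, and the smooth locus of $\widetilde V\times W$ is simply connected \cite[\S12.1]{CLS}. So every automorphism of $X$ lifts to $\widetilde V\times W$.

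The lift is a product of automorphisms of the two factors. Indeed, the fibres of the projection to $W$ are the closures of the general orbits of the connected automorphism group, so the lift descends to $W$. An automorphism over $W$ is a morphism from $W$ to the affine group $\Aut(\widetilde V)$, and hence is constant.

The lift normalises the Galois group of $\widetilde V\times W\to X$. It therefore normalises the subgroup acting trivially on $W$, which is the Galois group of $\widetilde V\to V$. So it descends to an element of $\Aut(V)\times\Aut(W)$ normalising the diagonal copy of $G$. As $\Aut(W)=G$, we may take this element to be $(c,\mathrm{id}_W)$, and then $c$ commutes with $G$.

By the choice of $p$, the element $c$ commutes with $T$. It thus preserves each $\cR_u$ and induces an automorphism of $Y=\Proj\cR_0$ commuting with $\Gamma$. By Lemma~\ref{lem:scale}(c), this automorphism is induced by a central element of $G$, so we may assume that it is trivial. Then $c$ acts on each $\cR_u$ by a scalar, up to rescaling the degree, and so $c\in T$. Since $c$ commutes with $-1$, it lies in $T[2]\subset G$.
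\end{proof}

\section{A family of Laurent polynomials}\label{sec:R}

\begin{theorem}\label{thm:R}
For every cyclotomic subalgebra $R\subseteq\CC\pow\Delta$ there is a datum with $(\widehat\cO_{Z,o})_\red\simeq R$.
\end{theorem}

\subsection{Notation and setting}
The ring $R$ is noetherian, local and complete, since it has finite codimension in $\CC\pow\Delta$. Choose $r\geq2$ with $\fn^{r+1}\subseteq\fm_R^2$. Put $c_a=(r+1)^{a-1}$ for $a=1,\dots,d$. Choose a prime $n$ larger than both $2(r+1)^d$ and $4d+3$.

Let $M$ be the lattice of vectors in $\ZZ^{\ZZ/n}$ whose coordinates sum to zero. We call the differences $\mathbf e_i-\mathbf e_j$ of distinct standard basis vectors \emph{roots}. Let $\fS$ be the symmetric group of $\ZZ/n$, and let $\fC\subset\fS$ be the group of translations. For $t\in\CC^d$ consider the $\fC$-invariant Laurent polynomial
\[
f_t=1+\sum_{a=1}^d t_a\sum_{j\in\ZZ/n}\frac{x_{j+c_a}}{x_j}\in\CC[M].
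\]
Let $\Xi\subset M$ be the set of exponents occurring in this formula, and let $\Pi$ be its convex hull. The origin is an interior point of $\Pi$. The roots are the shortest non-zero vectors of $M$, so $\Pi\cap M=\Xi$ and every root in $\Xi$ is a vertex of $\Pi$.

\begin{lemma}\label{lem:irr}
Suppose that $f\in\CC[M]$ has the same monomials as $f_t$ for some $t\neq0$. Then $f$ is irreducible, and its zero locus has trivial stabiliser in the torus $\Spec\CC[M]$.
\end{lemma}

\begin{proof}
The exponents of $f$ include $0$ and generate $M$, because each $c_a$ generates $\ZZ/n$. This proves the second assertion.

A non-zero vector $v$ can be written as $\rho-\rho'$ with $\rho,\rho'\in\Xi$ in at most $2d+2$ ways. Indeed, if $v=\mathbf e_i-\mathbf e_l$ is a root, then $\rho$ is $0$, or $v$, or of the form $\mathbf e_i-\mathbf e_j$ or $\mathbf e_j-\mathbf e_l$, and $\Xi$ has $d$ elements of each of these two forms. If $v$ is not a root, no cancellation occurs in $\rho-\rho'$, and there are at most $4$ ways.

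Suppose that $f=f'f''$, where both factors have at least two terms. Adding two fixed exponents of $f'$ to any exponent of $f''$ gives two points of $\Pi\cap M=\Xi$ with a fixed difference. So $f''$ has at most $2d+2$ terms, and so does $f'$. The Newton polytope of $f$ then has dimension at most $4d+2<n-1$, a contradiction.
\end{proof}

Let $P_Y$ be the convex hull of the primitive vectors of length at most $\varrho$ in the dual lattice $N$, for an $\fS$-invariant Euclidean norm. Let $\cV$ be its set of vertices and $Y$ the associated toric Fano variety. As $\varrho\to\infty$, these primitive vectors divided by $\varrho$ become dense in the unit ball. The ball is strictly convex, so the directions of the vertices become dense in the sphere. We may therefore fix $\varrho$ so large that:
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} if $m\in M$ and $\langle m,\nu\rangle\geq\min_\Pi\langle\cdot,\nu\rangle$ for all $\nu\in\cV$, then $m\in\Xi$;
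\item\label{Y2} some $\nu_0\in\cV$ is strictly smaller on $\mathbf e_1-\mathbf e_0$ than on every other root;
\item\label{Y3} $\cV$ still positively spans $N_\RR$ after any one element is removed.
\end{enumerate}

Put $C_0=-\sum_\nu\min_\Pi\langle\cdot,\nu\rangle\,D_\nu$. It has positive multiplicity along every $D_\nu$. By \ref{Y1}, $\rH^0(Y,C_0)$ is spanned by the $x^m$ with $m\in\Xi$. Let $C_t=C_0+\dv f_t$.

For each $a$ choose $\sigma_a\in\fS$ sending $\mathbf e_{c_a}-\mathbf e_0$ to $\mathbf e_1-\mathbf e_0$. By \ref{Y2},
\begin{equation}\label{eq:boundary}
\sigma_aC_t\text{ contains }D_{\nu_0}\quad\Longleftrightarrow\quad t_a=0.
\end{equation}

Choose coprime integers $q_1,q_2>2r$ such that $q=q_1q_2$ is divisible by $r!$ and the $q$th cyclotomic field contains the coefficients defining $R$. Put
\[
B_i=T_Y[q_i],\qquad B=B_1\times B_2=T_Y[q],\qquad\Gamma=B\rtimes\fS,\qquad\Omega=\Gamma/\fC.
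\]
The group $\Gamma$ fixes no non-zero vector of $M$, and $B$ acts freely on $\Omega$. The translates $\alpha f_t$ and $\alpha C_t$ are well defined for $\alpha\in\Omega$. We write $\one_O\in\ZZ^\Omega$ for the indicator function of a subset $O\subseteq\Omega$.

\subsection{Prescribing the coefficients}
For $\lambda\in\QQ^\Omega$ define $\ell_m(\lambda)\in\fn\subset\CC\pow\Delta$ by
\[
\sum_{\alpha\in\Omega}\lambda_\alpha\log(\alpha f_t)=\sum_{m\in M}\ell_m(\lambda)\,x^m,
\]
and consider the $\Gamma$-stable lattice
\[
\Lambda_R=\{\lambda\in\ZZ^\Omega\mid\ell_m(\lambda)\in R\text{ for all }m\neq0\}.
\]

\begin{lemma}\label{lem:coeff}
The lattice $\Lambda_R$ contains the indicator functions of all $B_1$-orbits and all $B_2$-orbits. The elements $\ell_m(\lambda)$, for $\lambda\in\Lambda_R$ and $m\neq0$, generate $R$ topologically.
\end{lemma}

\begin{proof}
We compute modulo $\fn^{r+1}\subseteq R$. The exponents occurring in $\log f_t$ then lie in the set $\Xi_r$ of sums of $r$ elements of $\Xi$. Their coordinates have absolute value at most $r$. Summing over $B_i$ kills $x^m$ unless $m\in q_iM$, so it kills all non-constant terms. This proves the first assertion.

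For $b\in\NN^d$ with $|b|\leq r$ put $c(b)=\sum b_ac_a$. This number lies in $[0,n/2)$ and determines $b$, by expansion in base $r+1$. Consider the homomorphism $M\to\ZZ/n$ induced by $\mathbf e_j\mapsto j$. If $t^bx^m$ occurs in $\log f_t$, it sends $m$ to $c(b)$.

Fix $b$ with $1\leq|b|\leq r$, and let $\rho_b=\mathbf e_{c(b)}-\mathbf e_0$. By the previous paragraph $-\rho_b\notin\Xi_r$, and the coefficient of $x^{\rho_b}$ in $\log f_t$ is $\kappa_bt^b$ for some $\kappa_b\in\QQ$. We have $\kappa_b\neq0$: all contributions have the same sign, and one of them is given by a path from $0$ to $c(b)$ with $b_a$ steps of length $c_a$.

The algebra $\QQ[B]$ is a product of cyclotomic fields, one for each Galois orbit of characters of $B$. The character $\rho_b\in M/qM$ has order $q$. So for any $\beta$ in the $q$th cyclotomic field there is an element of $\QQ[B]$ that multiplies $x^{\rho_b}$ by $\beta/\kappa_b$, and kills $x^m$ unless $m\equiv j\rho_b\pmod{qM}$ with $j$ prime to $q$. For $m\in\Xi_r$ this congruence forces $m=j'\rho_b$ with $|j'|\leq r$ and $j'$ prime to $r!$. Hence $j'=\pm1$, and so $m=\rho_b$.

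Composing with a permutation that sends $\rho_b$ to $\mathbf e_1-\mathbf e_0$, we obtain an element of $\QQ[\Gamma]$ that takes $\log f_t$ to $\beta t^b\,x_1/x_0$. Now let $\psi\in\fm_R$ be a polynomial of degree at most $r$ with coefficients in the $q$th cyclotomic field. Summing over the terms of $\psi$ gives $\lambda\in\QQ^\Omega$ with
\[
\sum_m\ell_m(\lambda)\,x^m\equiv\psi(t)\,\frac{x_1}{x_0}\pmod{\fn^{r+1}}.
\]
A non-zero multiple of $\lambda$ lies in $\Lambda_R$. Such polynomials $\psi$ span $\fm_R/\fn^{r+1}$, hence also $\fm_R/\fm_R^2$. The second assertion follows.
\end{proof}

\subsection{The datum and its divisors}
Let $O\subset\Omega$ be the $B$-orbit of the trivial coset. For every non-face $\tau$ of $\Delta$ put
\[
\theta_\tau=\sum_{a\in\tau}\one_{\sigma_aO}-[\nu_0]\ \in\ \Lambda:=\Lambda_R\oplus\ZZ^\cV.
\]
Let $S$ be the saturation in $\Lambda$ of the monoid generated by $\Lambda_R\cap\NN^\Omega$, by $\NN^\cV$ and by the $\Gamma$-orbits of the $\theta_\tau$. It is a normal affine monoid. It generates $\Lambda$, because $\one_\Omega\in\Lambda_R$. For $t\in\CC^d$ define an equivariant homomorphism from $\Lambda$ to the divisors on $Y$ by
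\[
\varphi_t(\lambda,k)=\sum_{\alpha\in\Omega}\lambda_\alpha\,\alpha C_t+\sum_{\nu\in\cV}k_\nu D_\nu .
\]
By \eqref{eq:boundary}, $\varphi_t$ is effective on $S$ if and only if $t\in\bA_\Delta$. Put $F=\varphi_0$. It is non-zero on all the non-zero generators above, so $(Y,\Gamma,S,F)$ is a datum.

For $(\lambda,k)\in S$ we have $\lambda\geq0$, so the section $\prod_\alpha(\alpha f_t)^{\lambda_\alpha}$ that defines $\varphi_t(\lambda,k)$ is polynomial in $t$. We obtain a morphism
\[
\pi\colon\bA_\Delta\longrightarrow Z,\qquad t\longmapsto\varphi_t .
\]
Only $t=0$ is mapped to $o$, because $C_t$ is not toric for $t\neq0$.

\begin{lemma}\label{lem:onto}
The map of analytic germs $\pi\colon(\bA_\Delta,0)\to(Z,o)$ is surjective.
\end{lemma}

\begin{proof}
Let $\varphi\in Z$ be close to $o$. We must show that $\varphi=\varphi_t$ for some $t\in\CC^d$ that tends to $0$ as $\varphi$ tends to $o$. Effectivity then gives $t\in\bA_\Delta$. By \ref{Y3} each system $|D_\nu|$ is a point, so $\varphi([\nu])=D_\nu$. It remains to determine $\varphi$ on $\Lambda_R$.

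\emph{Step 1: the divisor $\Phi=\varphi(\one_O)$ is a norm.} It is invariant under $B\rtimes\fC$. The set $O$ is the disjoint union of the $B_2$-translates of a $B_1$-orbit, so $\Phi=\sum_{\beta\in B_2}\beta\Phi'$ for an effective divisor $\Phi'$. The same holds with $B_1$ in place of $B_2$. If a prime divisor has stabiliser $B'\subseteq B$, its multiplicity in $\Phi$ is therefore divisible by $|B'\cap B_1|$ and by $|B'\cap B_2|$. These numbers are coprime and their product is $|B'|$. Hence
\[
\Phi=\sum_{\beta\in B}\beta C
\]
for some effective divisor $C$.

We have $|B|\,C\sim|B|\,C_0$, so $C$ lies in one of finitely many complete linear systems. On their union the map $C\mapsto\sum\beta C$ is continuous, and only $C_0$ is mapped to $|B|\,C_0$. By compactness $C$ tends to $C_0$ as $\varphi$ tends to $o$. Thus $C=C_0+\dv f$, where $f$ has exponents in $\Xi$, has constant term $1$ and is close to $1$.

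Since $\Phi$ and $C_0$ are $\fC$-invariant, so is the Newton polytope of $\prod_\beta\beta f$, and hence that of $f$. Therefore $f$ has the same monomials as some $f_t$. By Lemma~\ref{lem:irr} there are two cases. Either $f=1$, or the non-toric part of $\Phi$ is reduced and $B$ permutes its components simply transitively.

\emph{Step 2: we may take $f=f_t$.} If $f=1$, put $t=0$. Otherwise let $D$ be a non-toric component of $\Phi$. As it has multiplicity one, exactly one $B_1$-orbit $O_1\subset O$ has $D\subseteq\varphi(\one_{O_1})$, and exactly one $B_2$-orbit $O_2\subset O$ has $D\subseteq\varphi(\one_{O_2})$. Call the unique point of $O_1\cap O_2$ the \emph{label} of $D$.

The labelling is equivariant under $B\rtimes\fC$, so it is a bijection onto $O$. Replacing $C$ by a $B$-translate, we may assume that the component defined by $f$ is labelled by the trivial coset. This component is then $\fC$-invariant. So is $f$, because its Newton polytope is $\fC$-invariant and its constant term is $1$. Hence $f=f_t$ with $t$ small.

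\emph{Step 3: we have $\varphi=\varphi_t$ on $\Lambda_R$.} Let $D$ be any non-toric prime divisor. The linear form $\lambda\mapsto\mult_D\varphi(\lambda)$ is non-negative on $\Lambda_R\cap\NN^\Omega$. By Farkas' lemma it equals $\sum_\alpha w_\alpha\lambda_\alpha$ for some real numbers $w_\alpha\geq0$.

If $D$ is not a component of $\Phi$, then $w$ vanishes on $O$. If $D$ is a component, then $w|_O$ has total mass one and is supported both on $O_1$ and on $O_2$. So it is the indicator function of the label of $D$. In both cases $w_\alpha=\mult_D(\alpha C_t)$ for all $\alpha\in O$. By equivariance the same argument applies to every orbit $\sigma O$ with $\sigma\in\fS$, and these orbits cover $\Omega$. Hence $\varphi$ and $\varphi_t$ have the same multiplicities along $D$.

Along a toric prime divisor, the multiplicities of $\varphi$ and $\varphi_t$ are $B$-invariant linear forms on $\Lambda_R$. They are thus determined by their values on the elements $\one_{\sigma O}$, where both homomorphisms take the value $\sigma\Phi$.
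\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
The map of germs $\pi$ is finite, because the fibre over $o$ is supported at the origin. It is surjective by Lemma~\ref{lem:onto}, and $\bA_\Delta$ is reduced. So the analytic local ring of $Z_\red$ at $o$ injects into that of $\bA_\Delta$ at $0$, and the extension is finite. Completing, we obtain an injection
\[
(\widehat\cO_{Z,o})_\red\hookrightarrow\CC\pow\Delta .
\]
By \eqref{eq:Zhat}, the ring $\widehat\cO_{Z,o}$ is topologically generated by the coefficients of $\log g(\lambda,k)$ for $(\lambda,k)\in\Lambda$, where $g$ is the universal element. These coefficients pull back to the $\ell_m(\lambda)$ with $m\neq0$. By Lemma~\ref{lem:coeff} the image is $R$.
\end{proof}

\section{Final proofs}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:realise} to the datum of Theorem~\ref{thm:R}.
\end{proof}

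\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Let $Y=\PP^1$ with coordinate $z$. Let $\iota(z)=1/z$, and put $\Gamma_k=\mu_k\rtimes\langle\iota\rangle$ and $\Gamma=\Gamma_{ab}$. Let $S$ be generated by the $a$ elements of $E'=\Gamma/\Gamma_b$ and the $b$ elements of $E''=\Gamma/\Gamma_a$, with the single relation $\sum_{e\in E'}e=\sum_{e\in E''}e$. It is the monoid of the normal toric hypersurface $u_1\cdots u_a=v_1\cdots v_b$. Put $F_e=b([0]+[\infty])$ for $e\in E'$ and $F_e=a([0]+[\infty])$ for $e\in E''$. This is a datum.

Near $o$, an equivariant tuple consists of the translates of the divisors of
\[
1+x(z^b+z^{-b})\qquad\text{and}\qquad1+y(z^a+z^{-a}).
\]
The product of the $a$ translates of the first polynomial is
\[
p_a(x)-(-x)^a\,(z^{ab}+z^{-ab}),
\]
where $p_a$ is a polynomial with $p_a(0)=1$. The analogous formula holds for the second. So $Z$ is defined near $o$ by the single equation
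\[
(-x)^a/p_a(x)=(-y)^b/p_b(y).
\]
After a change of the coordinates $x$ and $y$ this becomes $x^a=y^b$. Now apply Theorem~\ref{thm:realise}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $X$ be K-stable with hull $\cA$. Then $\cA$ is the completed local ring of an \'etale chart of the stack at $[X]$, and $\cA^{\Aut(X)}$ is the completed local ring of the moduli space \cite{AHR}. The two rings agree for the varieties in Theorems~\ref{thm:main} and~\ref{thm:cusp}. This gives (i). Monomial curves are parametrised over $\QQ$, and every topological type of reduced plane curve singularity is realised by Puiseux polynomials with rational coefficients. This gives (ii). The last assertion is the case $(a,b)=(2,3)$ of Theorem~\ref{thm:cusp}.
\end{proof}

\begin{remark}\label{rem:smooth}
For every datum the normalisation of $Z_\red$ is smooth. Indeed, write a very general point of a component as $\varphi(\delta)=\sum_a a(\delta)\,C_a$. Here $a$ runs over finitely many non-zero homomorphisms $S\to\NN$, and the $C_a$ are reduced divisors without common components. Letting the $C_a$ move equivariantly in their linear systems gives a finite birational morphism from a product of projective spaces onto the component. So the hypothesis on the normalisation in Corollary~\ref{cor:main}(i) cannot be removed by this method. We do not know whether the normalisation of the reduced K-moduli stack can be singular.
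\end{remark}

\appendix

\section{Polytopes with prescribed Minkowski summands}

Let $S$ be a non-zero normal affine monoid without non-zero invertible elements. Let $E$ be its Hilbert basis and $\Lambda$ the group it generates. Let $S^\vee\subset\Hom(\Lambda,\RR)$ be the dual cone, and let $\Gamma$ be a finite group of automorphisms of $S$.

\begin{proposition}\label{prop:polytopes}
There exist a lattice $L$ with a basis permuted by $\Gamma$, polytopes $Q(a)=-Q(a)\subset L_\RR$ for $a\in S^\vee$, and an even $\Gamma$-equivariant map $h\colon L\to\frac12\Lambda$ with the following properties. We use the basis to identify $L$ with its dual.
\begin{enumerate}[label=(\roman*)]
\item We have $a(h(u))=\max_{Q(a)}\langle u,\cdot\rangle$. If $a(\Lambda)\subseteq2\ZZ$, then $Q(a)$ is a lattice polytope. If $a$ is positive on $E$, then $0$ is an interior point of $Q(a)$.
\item The elements $\delta(u,u')=h(u)+h(u')-h(u+u')$ lie in $S$, and every $e\in E$ is of this form.
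\item Let $b$ be a map from $L$ to a $\QQ$-vector space $U$ such that $b(u)+b(u')=b(u+u')$ whenever $\delta(u,u')=0$. Then $b-g\circ h$ is additive for some linear map $g\colon\Lambda_\QQ\to U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a $\Gamma$-equivariant family of generators of the kernel of $\ZZ^E\to\Lambda$, indexed by a finite $\Gamma$-set $I$, and include three copies of $0$ in it. Add to all of them the same large multiple of $(1,\dots,1)$. We obtain vectors $l_i\in\NN^E$ whose differences generate the kernel, and which have a common image $s\in S\smallsetminus0$.

Put $J=I\times\{1,2\}$ and $L=\ZZ^E\oplus\ZZ^J$. Let $v_i\in\{\pm1\}^J$ be the vector that equals $1$ exactly on $\{i\}\times\{1,2\}$. Any two of the vectors $\pm v_i$ differ in at least two coordinates. Define $Q(a)\subset\RR^E\oplus\RR^J$ by
\[
|x_e|\leq\frac{a(e)}2,\qquad|y_j|\leq\frac{a(s)}2,\qquad
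\bigl|\langle l_i,x\rangle+\langle v_i,y\rangle\bigr|\leq(|J|-1)\,\frac{a(s)}2
\]
for all $e\in E$, $j\in J$ and $i\in I$. These polytopes are centrally symmetric and depend equivariantly on $a$. The last assertion of (i) is clear.

We embed them in a larger family, with real parameters $p=(a_e,s_j,d_i^+,d_i^-)$. Let $\ell_i^\pm(y)$ be the $\ell^1$-distance from a point $y$ of the box $\prod_j[0,s_j]$ to its corner in the direction $\pm v_i$. Let $Q_p$ be the set of points $(x,y)\in\prod_e[0,a_e]\times\prod_j[0,s_j]$ with
\[
\ell_i^+(y)\geq d_i^++\langle l_i,x\rangle,\qquad
\ell_i^-(y)\geq d_i^-+\langle l_i,a-x\rangle\qquad(i\in I).
\]
Consider the open cone $\mathcal C$ of parameters with $a_e>0$, $d_i^\pm>0$ and $s_j>d_i^\pm+\langle l_i,a\rangle$ for all indices. For $p\in\mathcal C$, the fibre of $Q_p$ over any point of $\prod_e[0,a_e]$ is a box from which pairwise disjoint corner simplices have been removed. So $Q_p$ is combinatorially the product of a cube and a truncated cube. It is simple, its normal fan $\Sigma$ does not depend on $p$, and its vertices are integral linear functions of $p$.

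The support function $h_p$ of $Q_p$ is therefore linear in $p$, and we extend it linearly to all $p$. On the closure of $\mathcal C$ it is convex, and it remains the support function of $Q_p$. A function that is linear on the cones of $\Sigma$ is determined by its values on the rays, that is, by the positions of the facets. Hence it equals $h_p$ plus a linear function, for a unique $p$.

For $a\in\Hom(\Lambda,\RR)$ define $p(a)$ by $a_e=a(e)$, $s_j=a(s)$ and $d_i^\pm=0$. If $a\in S^\vee$, then $p(a)$ lies in the closure of $\mathcal C$, and $Q(a)$ is the translate of $Q_{p(a)}$ by $-\frac12(a_e,s_j)$. So for $u\in L$ the number $\max_{Q(a)}\langle u,\cdot\rangle$ is linear in $a$, and it defines an element $h(u)\in\frac12\Lambda$. This proves (i).

Up to an additive map, $h$ takes values in $\Lambda$, so $\delta(u,u')\in\Lambda$. By convexity $\delta(u,u')$ is non-negative on $S^\vee$, so it lies in the normal monoid $S$. If $u$ is the basis vector indexed by $e\in E$, then $h(\pm u)=e/2$ and $\delta(u,-u)=e$. This proves (ii).

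For (iii), choose $a^*\in S^\vee$ positive on $E$. If $u$ and $u'$ lie in a common cone of the normal fan of $Q(a^*)$, then $a^*(\delta(u,u'))=0$, and hence $\delta(u,u')=0$. So $b$ is linear on the cones of this fan, which is refined by $\Sigma$. In particular its values span a finite-dimensional space, and we may assume $U=\QQ$. Write $b$ as $h_p$ plus a linear function.

The length of an edge of $Q_p$ is a linear function of $p$, proportional to the bend of $h_p$ along the corresponding wall of $\Sigma$. So every edge length that vanishes at $p(a^*)$ also vanishes at our $p$. We use three kinds of edges.
\begin{itemize}
\item Over $x=0$, the cut at the corner $v_i$ has edges of length $d_i^+$.
\item Over $x=a$, the cut at the corner $-v_i$ has edges of length $d_i^-$.
\item Over $x=a$, the edge in direction $j$ that leaves the cut at $v_i$ has length $s_j-d_i^+-\langle l_i,a\rangle$.
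\end{itemize}
All these lengths vanish at $p(a^*)$. Hence $d_i^\pm=0$ and $s_j=\langle l_i,a\rangle$ for all $i$ and $j$. The vector $(a_e)$ therefore kills the kernel of $\ZZ^E\to\Lambda$. It defines a linear map $g\colon\Lambda_\QQ\to\QQ$ with $p=p(g)$, and $b-g\circ h$ is additive.
\end{proof}

\end{document}
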